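\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large On the exact value in the quadratic even case of\\ the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f^{(r)}(n;v,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which every $k$ edges span more than $v$ vertices. For $r\ge4$, the leading term of $f^{(r)}(n;rk-2k+2,k)$ was found by Pikhurko and Sun when $k=8$, and later by Chao, Huang and Liu for all $k$.

We determine this function exactly for every $r\ge4$, every even $k\ge4$ and all sufficiently large $n$. The value does not depend on $k$. It equals the maximum size of a partial Steiner system unless $r-1$ divides $n$, in which case it is larger by $n/(r^2-r)+O(1)$. We deduce the exact values of an infinite family of generalised Ramsey numbers at the quadratic threshold.
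\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called \emph{edges}, of a set of vertices. Let $f^{(r)}(n;v,k)$ denote the largest number of edges in an $n$-vertex $r$-graph in which every $k$ edges span more than $v$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} showed that this function has order $n^2$ when $v=rk-2k+2$, and they conjectured for $r=3$ that
\[
\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k)
\]
exists. This was proved by Delcourt and Postle~\cite{DPlimit} and extended to $r\ge4$ by Shangguan~\cite{Sh}.

For even $k$, a series of papers established that $\pi(r,k)=1/(r^2-r)$ in wider and wider ranges. For all $r\ge 4$, this was done by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} when $k=4$, by Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} when $k=6$, and by Pikhurko and Sun~\cite{PS} when $k=8$. Letzter and Sgueglia~\cite{LS} treated every even $k$ for large $r$, and Wang and Zeng~\cite{WZ} weakened their condition to $r\ge2+\sqrt{3k/2-4}$. Chao, Huang and Liu~\cite{CHL} then determined $\pi(r,k)$ whenever $r\ge4$ or $k$ is odd. The remaining values, with $r=3$, are now known too; see Liu and Wang~\cite{LW} for $k=8$ and Camelo, Wang and Zhao~\cite{CWZ} for all even $k\ge8$.

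These results concern the leading term. The exact value is classical for $k=2$, where $f^{(r)}(n;2r-2,2)$ is the \emph{packing number}, that is, the maximum number of $r$-sets that cover each pair at most once. By a theorem of Caro and Yuster~\cite{CY}, for large $n$ it equals the Johnson bound
\[
J(n,r):=\left\lfloor\frac nr\left\lfloor\frac{n-1}{r-1}\right\rfloor\right\rfloor,
\]
except that it is $J(n,r)-1$ if $(r-1)\mid(n-1)$ and $r(r-1)\nmid n(n-1)$.

We find the exact value for all other even $k$ and all $r\ge4$, with no divisibility assumption on~$n$.

\begin{thm}\label{thm:main}
Let $r\ge4$, let $k\ge4$ be even and let $n$ be sufficiently large. Then $f^{(r)}(n;rk-2k+2,k)=M(n,r)$, where $M(n,r)$ is defined as follows.
\begin{enumerate}[(i)]
\item If $(r-1)\nmid n$, then $M(n,r):=J(n,r)-1$ when $(r-1)\mid(n-1)$ and $r(r-1)\nmid n(n-1)$, and $M(n,r):=J(n,r)$ otherwise.
\item If $n=(r-1)m$ for an integer $m$, then
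\[
M(n,r):=\left\lfloor\frac{n(n-r+2)}{r(r-1)}\right\rfloor-\eps,
\]
where $\eps:=1$ if $r$ is odd and $(m-1)^2$ is congruent to $r$ or $r+1$ modulo $2r$, and $\eps:=0$ otherwise.
\end{enumerate}
The upper bound remains true if repeated edges are allowed.
\end{thm}

Thus the packing number is the answer in case (i). In case (ii) it is too small by $n/(r^2-r)+O(1)$, so every extremal $r$-graph covers linearly many pairs more than once. For example, for $r=4$, $k=8$ and large $n$ we get
\[
f^{(4)}(n;18,8)=\begin{cases}
\lfloor n(n-2)/12\rfloor&\text{if }n\equiv0,2\pmod3,\\
n(n-1)/12&\text{if }n\equiv1,4\pmod{12},\\
(n(n-1)-18)/12&\text{if }n\equiv7,10\pmod{12}.
\end{cases}
\]

\medskip\noindent\textbf{An application to generalised Ramsey numbers.}
Let $\GR(n,p,q)$ be the least number of colours in an edge-colouring of $K_n$ in which every $p$ vertices span at least $q$ colours. Erd\H{o}s and Gy\'arf\'as~\cite{EG} showed that it becomes quadratic in $n$ at $q_{\rm quad}:=\binom p2-\lfloor p/2\rfloor+2$. For even $p$, Bennett, Cushman and Dudek~\cite{BCD} expressed the leading coefficient at this threshold through $\pi(4,p/2-1)$. Combined with Theorem~\ref{thm:main}, their correspondence gives exact values.

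\begin{thm}\label{thm:GR}
If $p\ge10$, $p\equiv2\pmod4$ and $n$ is sufficiently large, then
\[
\GR(n,p,q_{\rm quad})=\binom n2-M(n,4).
\]
\end{thm}

For $p=18$ this sharpens the estimate $\GR(n,18,146)=(5/12+o(1))n^2$ from~\cite{PS}.

\medskip\noindent\textbf{Organisation.}
Section~\ref{se:prelim} fixes notation. In Section~\ref{se:lower} we construct extremal $r$-graphs from designs of high girth with prescribed holes. Section~\ref{se:upper} contains the matching upper bound and the proof of Theorem~\ref{thm:GR}.

\section{Preliminaries}\label{se:prelim}

From now on $r\ge4$ and an even $k\ge4$ are fixed, and $s:=r-2\ge2$. We write $y^+:=\max\{y,0\}$. For a family $S$ of sets, let $V(S)$ be its union, let $v(S):=|V(S)|$ and put
\[
\delta(S):=v(S)-\sum_{B\in S}(|B|-2).
\]
We identify an $r$-graph $A$ with its set of edges, so $\delta(A)=v(A)-s|A|$. An $r$-graph is \emph{$k$-free} if $\delta(A)\ge3$ for every set $A$ of $k$ of its edges. Theorem~\ref{thm:main} concerns the largest size of a $k$-free $r$-graph.

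For a pair $p$ of vertices, $d_A(p)$ is the number of edges of $A$ containing $p$. We say that $A$ \emph{covers} $p$ if $d_A(p)\ge1$, and \emph{spans} $p$ if $p\subseteq V(A)$. The \emph{excess} of $A$ is $x(A):=\sum_p(d_A(p)-1)^+$. Two edges $e,f$ with $|e\cap f|=2$ form a \emph{diamond}. Its \emph{spine} is $e\cap f$, and its \emph{cross pairs} are the $s^2$ pairs between $e\setminus f$ and $f\setminus e$.

The \emph{deficit} of an $n$-vertex $r$-graph $G$ is
\[
\Lambda(G):=n(n-1)-r(r-1)|G|.
\]
Let $a\in\{0,\dots,s\}$ be the residue of $n-1$ modulo $r-1$. The deficit $\Lambda^*:=n(n-1)-r(r-1)M(n,r)$ claimed by Theorem~\ref{thm:main} is even, and for some integer $\rho$ we have
\begin{equation}\label{eq:target}
\Lambda^*=\begin{cases}
0&\text{if $a=0$ and }r(r-1)\mid n(n-1),\\
(r-1)\rho,\quad r<\rho<2r,&\text{if $a=0$ and }r(r-1)\nmid n(n-1),\\
an+(r-1)\rho,\quad 0\le\rho<r,&\text{if }1\le a\le s-1,\\
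(s-1)n+(r-1)(\rho+\eps r),\quad 0\le\rho<r,&\text{if }a=s.
\end{cases}
\end{equation}
In the last case $n=(r-1)m$ and $\rho\equiv m(n-r+2)\equiv1-(m-1)^2\pmod r$. In particular, $\rho\equiv m\pmod2$ if $r$ is even. It follows that
\begin{equation}\label{eq:eps}
\eps=1\quad\Longleftrightarrow\quad\rho\in\{0,1\}\ \text{ and }\ \rho\not\equiv m\pmod 2.
\end{equation}

\section{Lower bounds}\label{se:lower}

In this section a \emph{clique} always has $r$ vertices. A graph is \emph{divisible} if its degrees are multiples of $r-1$ and its size is a multiple of $\binom r2$. A \emph{decomposition} is a family of its cliques that covers each edge exactly once.

\begin{thm}\label{thm:design}
Fix $b$ and let $n$ be sufficiently large. Let $\Gamma$ be a divisible $n$-vertex graph with minimum degree at least $n-b$, and let $\C P$ be a family of pairwise disjoint independent sets of $\Gamma$, each of size at least $3$. Then $\Gamma$ has a decomposition $\C D$ such that $\delta(S)\ge3$ for all $S\subseteq\C D\cup\C P$ with $2\le|S|\le k$.
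\end{thm}

For $\Gamma=K_n$ and $\C P=\varnothing$ this is the graph case of the high girth existence theorem of Delcourt and Postle~\cite{DPgirth}. We need the members of $\C P$ to take part in the girth condition, because they will be filled with diamonds.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
On $n$ vertices, we choose a family $\C P$ of disjoint $(2r-2)$-sets and a graph $K$ of bounded degree with no edge inside a member of $\C P$. We follow the cases of~\eqref{eq:target}, taking $\C P=\varnothing$ in the first three.

In the first case $K$ is empty. In the second it is an $(r-1)$-regular graph on $\rho$ of the vertices. In the third, one vertex has degree $a+(r-1)\rho$ and all others have degree $a$. Since $\Lambda^*$ is even and $n$ is large, these graphs exist by the Erd\H{o}s--Gallai theorem.

In the last case put $h:=\rho+\eps r$, and let $u\in\{h-1,h\}$ have the parity of $m$. Split the vertices into $u$ small sets of size $r-1$ and $(m-u)/2$ sets of size $2r-2$; the latter form $\C P$. Let $K$ consist of all pairs inside the small sets. If $u=h-1$, then $r$ is odd and, by~\eqref{eq:eps}, $u\ge1$. We then modify $K$ by deleting a perfect matching from one small set and joining all vertices of that set to one vertex of $V(\C P)$.

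In all cases $2|K|+2(s^2-1)|\C P|=\Lambda^*$. Let $\Gamma$ consist of the pairs that lie neither in $K$ nor inside a member of $\C P$. Its degrees are multiples of $r-1$, and
\[
2|\Gamma|=n(n-1)-2|K|-(2s+2)(2s+1)|\C P|=r(r-1)\big(M(n,r)-2|\C P|\big).
\]
So $\Gamma$ is divisible. Take $\C D$ from Theorem~\ref{thm:design} and add a diamond on each member of $\C P$. The resulting $r$-graph has $M(n,r)$ edges.

Consider any $k$ of these edges. Adding the second edge of a partly used diamond does not increase $\delta$. After doing so wherever possible, we get the same value of $\delta$ as for a family $S\subseteq\C D\cup\C P$ with $2\le|S|\le k$. This value is at least $3$, so our $r$-graph is $k$-free.
\end{proof}

\subsection{Tools from refined absorption}

Our proof of Theorem~\ref{thm:design} follows the plan of~\cite{DPgirth} and uses four results that are stated there. The first combines the lemma on random reserves with the Refined Omni-Absorber Theorem of~\cite{DPrefined}.

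\begin{lemma}[\cite{DPrefined,DPgirth}]\label{lm:omni}
Let $\eta>0$ be a sufficiently small constant, let $\theta:=n^{-\eta}$ and let $\Gamma$ be an $n$-vertex graph with minimum degree $(1-o(1))n$. For large $n$, there are edge-disjoint graphs $X,A\subseteq\Gamma$ and a family $\C F$ of cliques of $Y:=X\cup A$ such that
\begin{itemize}
\item $Y$ has maximum degree $O(\theta n)$, and each pair lies in $O(1)$ members of $\C F$;
\item each $e\in\Gamma\setminus X$ lies in at least $\theta^{\binom r2}n^s$ cliques of $X\cup\{e\}$;
\item for every divisible $X'\subseteq X$, some subfamily of $\C F$ decomposes $A\cup X'$.
\end{itemize}
\end{lemma}

The second is the existence of boosters of high rooted girth.

\begin{lemma}[\cite{DPgirth}]\label{lm:booster}
There are a graph $B$ (the \emph{booster}), an independent $r$-set $R$ of $B$, a decomposition $\C B_{\rm off}$ of $B$ and a decomposition $\C B_{\rm on}$ of $B\cup\binom R2$ with the following property. If $T\subseteq\C B_{\rm off}$ or $T\subseteq\C B_{\rm on}$, and $1\le|T|\le k$, then $|V(T)\setminus R|\ge s|T|$; if also $|T|\ge2$, then $\delta(T)\ge3$.
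\end{lemma}

The third is a special case of the Boost Lemma of Glock, K\"uhn, Lo and Osthus. The general statement requires each edge to lie in $\Omega(n^r)$ sets of size $r+2$ all of whose $r$-subsets are in $\C J$. Under the assumptions below, almost every $(r+2)$-set containing a given edge has this property.

\begin{lemma}[\cite{GKLO}, see also \cite{DPgirth}]\label{lm:boost}
Let $\Gamma'$ be an $n$-vertex graph with minimum degree $(1-o(1))n$, and let $\C J$ be a family of its cliques that covers each edge $(1-o(1))n^s/s!$ times. For large $n$, some subfamily of $\C J$ covers each edge $(1\pm n^{-s/3})n^s/(2\,s!)$ times.
\end{lemma}

The fourth is the theorem on forbidden submatchings with reserves, which we state for cliques.

\begin{thm}[\cite{DPmatch}, as stated in \cite{DPgirth}]\label{thm:nibble}
For every $\beta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $D$. Let $\Gamma'$ and $X$ be edge-disjoint graphs. Let $\C Q_1$ be a family of cliques of $\Gamma'$, let $\C Q_2$ be a family of cliques with one edge in $\Gamma'$ and all others in $X$, and put $\C Q:=\C Q_1\cup\C Q_2$. Let some sets of between $2$ and $k$ edge-disjoint members of $\C Q$ be called \emph{conflicts}. Suppose that
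\begin{enumerate}[(a)]
\item each edge of $\Gamma'$ lies in between $D-D^{1-\beta}$ and $D$ members of $\C Q_1$ and in at least $D^{1-\alpha}$ members of $\C Q_2$, each edge of $X$ lies in at most $D$ members of $\C Q_2$, and any two edges lie in at most $D^{1-\beta}$ common members of $\C Q$;
\item each member of $\C Q$ lies in at most $\alpha D^{j-1}\log D$ conflicts of size $j$;
\item for $2\le i<j$, any $i$ members of $\C Q$ lie in at most $D^{j-i-\beta}$ common conflicts of size $j$;
\item for $Q\in\C Q$ and an edge $e\not\subseteq Q$, there are at most $D^{1-\beta}$ conflicts $\{Q,Q'\}$ with $e\subseteq Q'$;
\item for edge-disjoint $Q_1,Q_2\in\C Q$, there are at most $D^{1-\beta}$ cliques $Q$ such that both $\{Q_1,Q\}$ and $\{Q_2,Q\}$ are conflicts.
\end{enumerate}
Then some family of edge-disjoint members of $\C Q$ covers $\Gamma'$ and contains no conflict.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:design}}

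Put $\beta:=1/(4s)$ and take $\alpha$ from Theorem~\ref{thm:nibble}. Apply Lemma~\ref{lm:omni} with $\eta\binom r2<\min\{\alpha,1/2\}$, and call the members of $\C F$ \emph{roots}. A pair lies in $O(1)$ roots, a vertex lies in $O(\theta n)$ roots, and there are $O(\theta n^2)$ roots in total. Note that the members of $\C P$ have size at most $b$. We shall attach a random booster to each root and then cover the rest of $\Gamma$ by Theorem~\ref{thm:nibble}.

\medskip\noindent\textbf{Placements and witnesses.}
An $r$-set is \emph{plain} if it shares at most two vertices with each root. Every pair lies in $O(n^{s-1})$ non-plain $r$-sets. For each root $F$ fix a bijection $R\to F$. A \emph{placement} at $F$ is an injective extension of it to $V(B)$ which maps $B$ into $\Gamma\setminus Y$, maps all members of $\C B_{\rm on}\cup\C B_{\rm off}$ to plain sets, and has at most one image vertex in each member of $\C P$. Every edge of $B$, and every triple inside a member of $\C B_{\rm on}\cup\C B_{\rm off}$, has a vertex outside $R$. Also, $F$ meets each member of $\C P$ at most once. Hence all but an $O(\theta)$-fraction of the extensions are placements.

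The images of $\C B_{\rm on}$ and $\C B_{\rm off}$ are the two \emph{states} of a placement $\phi$. Let $\mu(\phi)$ be the reciprocal of the number of placements at its root. For a set $\Omega$ of placements, let $\mu(\Omega):=\prod_{\phi\in\Omega}\mu(\phi)$.

Let $T$ be a family of between $1$ and $k$ cliques, and let $F$ be a root with $|F\cap V(T)|=i$. The sum of $\mu(\phi)$ over the placements at $F$ that contain $T$ in a state is $O(n^{i-v(T)})$. Summing over $F$ and using Lemma~\ref{lm:booster}, we see that the placements containing $T$ in a state contribute in total
\begin{equation}\label{eq:group}
O(n^{-s|T|})\cdot\begin{cases}
\theta&\text{for }i\le1,\\
1/n&\text{for $i=2$ if }|T|\ge2,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Here we used that there are $O(\theta n^{2-i})$ choices of $F$ if $i\le1$, and $O(1)$ choices if $i\ge2$.

A \emph{block} is a clique of $\Gamma$ or a member of $\C P$. A \emph{circuit} is a family $S$ of between $3$ and $k$ blocks with $\delta(S)\le2$ in which all proper subfamilies of at least two blocks have $\delta\ge3$. Two blocks of a circuit share at most one vertex. Since deleting a block increases $\delta$, each block has at least three vertices that lie in other blocks.

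A \emph{witness} $\omega$ consists of a circuit $S$, a splitting of the cliques of $S$ into \emph{free} cliques and non-empty \emph{groups}, and, for each group, a placement that contains it in a state. These placements must have distinct roots, and we denote their set by $\Omega(\omega)$. The \emph{$\Omega_0$-weight} of $\omega$ is $\mu(\Omega(\omega)\setminus\Omega_0)$; for $\Omega_0=\varnothing$ we just say \emph{weight}. The witness \emph{touches} the vertices of $S$ and all image vertices of its placements.

\begin{claim}\label{cl:count}
Fix $j\ge0$ and sets $Z$ of vertices, $\C Q_0$ of cliques and $\Omega_0$ of placements, each of size $O(1)$. Consider the witnesses with $Z\subseteq V(S)$ whose free cliques are the members of $\C Q_0$ and $j$ others. Let $S_0\subseteq S$ consist of $\C Q_0$, the groups with placements in $\Omega_0$, and the members of $S\cap\C P$ that meet $Z$ or one of these cliques.
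\begin{enumerate}[(i)]
\item The witnesses with $S_0\ne\varnothing$ have total $\Omega_0$-weight $O(n^{sj})$.
\item The witnesses with $\varnothing\ne S_0\ne S$ for which $|S_0|\ge2$, or $Z\not\subseteq V(S_0)$, or $S\cap\C P\not\subseteq S_0$, have total $\Omega_0$-weight $O(n^{sj-1})$.
\end{enumerate}
\end{claim}

\begin{proof}
There are $O(1)$ choices for $S_0$, for the placements used from $\Omega_0$, and for the isomorphism type of $S$ and its splitting with the vertices of $Z\cup V(S_0)$ fixed. The $u$ members of $(S\cap\C P)\setminus S_0$ avoid $Z\cup V(S_0)$, and each of them can be chosen in $O(n)$ ways. Every remaining vertex has at most $n$ choices. By~\eqref{eq:group}, each group $T$ outside $S_0$ gives a factor $O(n^{-s|T|})$. The product is
\[
O\big(n^{sj+\delta(S)-\delta(S_0)-|Z\setminus V(S_0)|-u}\big).
\]
Finally, $\delta(S_0)\ge\delta(S)$ if $S_0\ne\varnothing$, and the inequality is strict if $S_0\ne S$ and $|S_0|\ge2$.
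\end{proof}

\begin{claim}\label{cl:plain}
Let $Q$ be a plain clique and let $z\notin Q$ be a vertex.
\begin{enumerate}[(i)]
\item The witnesses whose only free clique is $Q$ have total weight $O(\theta)$.
\item The witnesses that touch $z$ and have exactly two free cliques, one of which is $Q$, have total weight $O(n^{s-1})$.
\end{enumerate}
\end{claim}

\begin{proof}
We refine the preceding count with $\C Q_0=\{Q\}$ and $\Omega_0=\varnothing$. As the members of $\C P$ are disjoint, every circuit has at least two cliques, so $S_0\ne S$. By Claim~\ref{cl:count}(ii) we may therefore assume that $S\cap\C P=\varnothing$ and, in part (ii), that $z\notin V(S)$.

For (i), take any group $T$, and let $F$ be the root of its placement. For (ii), do the same for a group whose placement has $z$ in its image. Let $i:=|F\cap V(T)|$. We have to save a factor $O(\theta)$ in (i), and a factor $O(1/n)$ in (ii). If $z\notin F$ in (ii), then the saving comes from prescribing one more image vertex, so assume there that $z\in F$.

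Suppose that $i\le1$. Then~\eqref{eq:group} gives the saving in (i). In (ii), there are only $O(n^{1-i})$ choices of $F$.

Suppose that $i\ge2$ and some $y\in F\cap V(T)$ lies outside $Q$. Choose $y$ after all other vertices of $S$. It shares a root with one of them, which leaves $O(\theta n)$ choices. In (ii) this root also contains $z$, which leaves $O(1)$ choices.

Finally, suppose that $i\ge2$ and $F\cap V(T)\subseteq Q$. Then $i=2$ as $Q$ is plain, and $|T|\ge2$ as no other block shares two vertices with $Q$. So~\eqref{eq:group} saves $1/n$.
\end{proof}

\noindent\textbf{Choosing the boosters.}
Choose a uniformly random placement at each root, independently, and let $\Omega^*$ be the chosen set. Call a set of placements \emph{bad} if it equals $\Omega(\omega)$ for a witness $\omega$ without free cliques, or if it consists of two placements at distinct roots whose copies of $B$ share an edge. We claim that for every placement $\phi$,
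\begin{equation}\label{eq:bad}
\sum_{\text{bad }\Omega\ni\phi}\mu(\Omega\setminus\{\phi\})=O(\theta).
\end{equation}
Indeed, the placements that use a given edge contribute $O(\theta n\cdot n^{-1}+\theta n^2\cdot n^{-2})$. For witnesses, apply Claim~\ref{cl:count} with $\Omega_0=\{\phi\}$. We have $S_0\ne S$, since a state contains no circuit and the image of $\phi$ meets each member of $\C P$ at most once. The witnesses with $|S_0|\ge2$ thus contribute $O(1/n)$. In the others, the group of $\phi$ is a single plain clique. Regarding it as free, we get $O(\theta)$ from Claim~\ref{cl:plain}(i).

We use the local lemma in the form of Haeupler, Saha and Srinivasan~\cite{HSS}. Let events $E_i$ be determined by independent variables, write $\sim$ for sharing a variable, and suppose that $\Pr(E_i)\le y_i\prod_{j\ne i,\,E_j\sim E_i}(1-y_j)$ for some $y_i\in(0,1)$. Then with positive probability no $E_i$ occurs. Conditionally on this, any event $E$ has probability at most $\Pr(E)\prod_{E_j\sim E}(1-y_j)^{-1}$.

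Let the $E_i$ be the events $\Omega\subseteq\Omega^*$ for bad $\Omega$. Each involves at most $k$ roots. By~\eqref{eq:bad}, those involving a given root have total probability $O(\theta)$. So we may take $y_i=2\Pr(E_i)$. From now on we condition on $\Omega^*$ containing no bad set. Then
\begin{equation}\label{eq:spread}
\Pr(\Omega\subseteq\Omega^*)\le2^{|\Omega|}\mu(\Omega)\quad\text{for every set $\Omega$ of placements.}
\end{equation}

We obtain upper tail bounds from moments, as in the weight systems of~\cite{KSSS}. Let $\C W$ be a multiset of sets of at most $2k$ placements, and let $N$ count its members contained in $\Omega^*$. Put
\[
\kappa_0:=\sum_{\Omega\in\C W}\mu(\Omega),\qquad
\kappa_1:=\max_{\Omega_0\ne\varnothing}\ \sum_{\Omega\in\C W,\ \Omega\supseteq\Omega_0}\mu(\Omega\setminus\Omega_0).
\]
Expand $N^h$ as a sum over $h$-tuples, and classify each member of a tuple by its intersection with the union of the earlier ones. Then~\eqref{eq:spread} gives $\mathbb E N^h\le\big(4^k(\kappa_0+(2kh)^{2k}\kappa_1)\big)^h$. By Markov's inequality with $h=\lceil\log^2n\rceil$, with probability at least $1-2^{-h}$ we have
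\begin{equation}\label{eq:conc}
N\le O(\kappa_0)+n^{o(1)}\kappa_1.
\end{equation}
We fix $\Omega^*$ so that~\eqref{eq:conc} holds in all of the polynomially many applications below.

\medskip\noindent\textbf{Counting conflicts.}
A witness $\omega$ is \emph{active} if $\Omega(\omega)\subseteq\Omega^*$. A clique is \emph{usable} if it is plain and is not the only free clique of an active witness. A \emph{conflict} is a set of at least two cliques that is the set of free cliques of an active witness.

\begin{claim}\label{cl:conflicts}
The following statements hold.
\begin{enumerate}[(i)]
\item Each vertex lies in the images of $O(\theta n)$ chosen placements.
\item Let $e\in\Gamma\setminus X$, and let $\C Q$ be the family of plain cliques through $e$ in $\Gamma$, or in $X\cup\{e\}$. Then all but $O(\theta|\C Q|)+n^{s-1+o(1)}$ members of $\C Q$ are usable.
\item Each clique lies in $O(n^{s(j-1)})$ conflicts of size $j$. For $2\le i<j$, any $i$ cliques lie in at most $n^{s(j-i)-1+o(1)}$ common conflicts of size $j$.
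\item For a clique $Q$ and an edge $e\not\subseteq Q$, at most $n^{s-1+o(1)}$ conflicts $\{Q,Q'\}$ have $e\subseteq Q'$.
\item For edge-disjoint plain cliques $Q_1,Q_2$, at most $n^{s-1+o(1)}$ cliques $Q$ make both $\{Q_1,Q\}$ and $\{Q_2,Q\}$ conflicts.
\end{enumerate}
\end{claim}

\begin{proof}
We apply~\eqref{eq:conc} each time. In (i) we count single placements, with $\kappa_0=O(\theta n)$ and $\kappa_1\le1$. In (ii)--(iv), $\C W$ consists of the sets $\Omega(\omega)$ for the relevant witnesses.

In (ii), Claim~\ref{cl:plain}(i) gives $\kappa_0=O(\theta|\C Q|)$. Claim~\ref{cl:count}(ii) with $Z=e$, $\C Q_0=\varnothing$ and $j=1$ gives $\kappa_1=O(n^{s-1})$, because the free clique is not in $S_0$ and no other block contains $e$.

In (iii) and (iv), use Claim~\ref{cl:count} with $\C Q_0$ the set of given cliques, and with $Z=e$ in (iv). Its part (i) bounds $\kappa_0$ in the first statement of (iii). Its part (ii) bounds all the other values of $\kappa_0$ and $\kappa_1$.

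For (v), let $Z'$ be the set of the $O(1)$ vertices outside $Q_1$ that lie in $Q_2$ or in a member of $\C P$ meeting $Q_2$. Let $\omega_i$ denote a witness with free cliques $Q_i$ and $Q$. At most $n^{s-1+o(1)}$ active witnesses $\omega_1$ touch $Z'$: use Claim~\ref{cl:plain}(ii) for $\kappa_0$ and Claim~\ref{cl:count}(ii) for $\kappa_1$. So it suffices to count active pairs $(\omega_1,\omega_2)$ in which $\omega_1$ does not touch $Z'$. Let $\C W$ consist of the sets $\Omega(\omega_1)\cup\Omega(\omega_2)$ for all pairs of this kind.

For such a pair, $\Omega(\omega_2)\not\subseteq\Omega(\omega_1)$. Otherwise $Z'$ would be disjoint from $Q$ and from all groups of $\omega_2$. Some vertex of $Q_2\setminus Q_1$ lies in another block $P$ of $\omega_2$, so we would have $P\in\C P$. Two further vertices of $P$ lie in $Q$ or in groups of $\omega_2$, hence outside $Z'$, hence in $Q_1$. This is impossible, as $P$ is independent.

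Now apply Claim~\ref{cl:count}. The witnesses $\omega_1$ have total weight $O(n^s)$. Given $\omega_1$, the possible $\omega_2$ have total $\Omega(\omega_1)$-weight $O(1/n)$ by the previous paragraph. Thus $\kappa_0=O(n^{s-1})$. A non-empty set $\Omega_0\subseteq\Omega(\omega_1)\cup\Omega(\omega_2)$ meets some $\Omega(\omega_i)$. Such $\omega_i$ have total $\Omega_0$-weight $O(n^{s-1})$. Given $\omega_i$, the choices of the other witness have total $(\Omega_0\cup\Omega(\omega_i))$-weight $O(1)$. Thus $\kappa_1=O(n^{s-1})$.
\end{proof}

\noindent\textbf{Completing the decomposition.}
Obtain $\Gamma'$ from $\Gamma$ by deleting $Y$ and the chosen copies of $B$, which are pairwise edge-disjoint. By Claim~\ref{cl:conflicts}(i) and (ii), Lemma~\ref{lm:boost} applies to the usable cliques of $\Gamma'$. Let $\C Q_1$ be the family it returns, and put $D:=(1+n^{-s/3})n^s/(2\,s!)$, so that $D^\beta=\Theta(n^{1/4})$. Let $\C Q_2$ consist of the usable cliques with one edge in $\Gamma'$ and the others in $X$.

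By Claim~\ref{cl:conflicts}(ii) and the choice of $\eta$, each edge of $\Gamma'$ lies in at least $\frac12\theta^{\binom r2}n^s\ge D^{1-\alpha}$ members of $\C Q_2$. An edge of $X$ lies in $O(\theta^sn^s)$ of them, since every other vertex of such a clique is joined in $X$ to one of its ends. Two edges lie in at most $n^{s-1}$ common cliques. So condition (a) of Theorem~\ref{thm:nibble} holds. Conditions (b)--(e) follow from Claim~\ref{cl:conflicts}(iii)--(v).

Let $\C M$ be the family given by Theorem~\ref{thm:nibble}, and let $X'$ be the part of $X$ that it leaves uncovered. The graph $X'$ is divisible, since $\Gamma$, $A$ and $B$ are. Thus some $\C F'\subseteq\C F$ decomposes $A\cup X'$. Let $\C D$ consist of $\C M$, the on-states of the chosen placements at the roots in $\C F'$, and the off-states of the other chosen placements. This is a decomposition of $\Gamma$.

Any two members of $\C D\cup\C P$ share at most one vertex. So if the conclusion of Theorem~\ref{thm:design} fails, then $\C D\cup\C P$ contains a circuit $S$. It yields an active witness whose free cliques are $S\cap\C M$. But $S\cap\C M$ is not empty as $\Omega^*$ contains no bad set, it is not a single clique as all members of $\C M$ are usable, and it is not larger as $\C M$ contains no conflict. This proves Theorem~\ref{thm:design}.\qed

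\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{se:upper}

Call an $r$-graph \emph{sparse} if it is $k$-free and $\delta(A)\ge2$ for every non-empty set $A$ of fewer than $k$ edges. (These are the $\C G_k^{(r)}$-free $r$-graphs of~\cite{PS}; they have no repeated edges.) For a vertex $v$ of an $r$-graph $G$, let $L(v)$ be the number of pairs at $v$ not covered by $G$. The main step is the following inequality, valid for every $n$.

\begin{prop}\label{pr:key}
For every sparse $r$-graph $G$ there is a set $W$ of vertices, containing all pairs $p$ with $d_G(p)\ge2$, such that
\begin{equation}\label{eq:key}
\Lambda(G)\ge\sum_{v\notin W}L(v)+\frac{s-1}{s}\sum_{v\in W}\max\{L(v),s\}.
\end{equation}
\end{prop}

As in~\cite{GJKKLP,GKLPS,PS}, we group the edges into clusters and assign pairs to each cluster. To get the leading term it is enough to find one uncovered pair per unit of excess. We find $s$ of them, together with further pairs that compensate for the vertices with $L(v)<s$. In Sections~\ref{se:merge} and~\ref{se:assign}, $G$ is a fixed sparse $r$-graph.

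\subsection{Forming and analysing clusters}\label{se:merge}

\subsubsection{Basic properties of tight sets}

A set $A\subseteq G$ is \emph{tight} if $1\le|A|<k$ and $\delta(A)=2$. A \emph{neighbour} of $A$ is an edge outside $A$ with at least two vertices in $V(A)$. A tight set is \emph{closed} if it has no neighbours in $G$. The following facts are standard; compare~\cite[Lemma~2.3]{CWZ}.

\begin{lemma}\label{lm:basic}
\begin{enumerate}[(a)]
\item If tight sets $A,B$ span a common pair and $|A\cup B|\le k$, then $A\cup B$ is tight. If they are also edge-disjoint, then they share exactly two vertices.
\item Each neighbour of a tight set $A$ has exactly two vertices in $V(A)$, and adding any set of neighbours to $A$ gives a tight set. Hence $A$ lies in a closed tight set.
\item Take edge-disjoint tight sets with at most $k$ edges in total, and join each of them to the pairs it spans. The resulting bipartite graph is a forest.
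\item A tight set $A$ with $j$ edges has $x(A)\le j-1$. It spans exactly $\binom j2s^2-(j-1)+x(A)$ pairs that it does not cover.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(A\cup B)=4-(|V(A)\cap V(B)|-s|A\cap B|)$. The bracket is at least $2$, by assumption if $A\cap B=\varnothing$ and by sparseness otherwise. Hence $|A\cup B|<k$ and equality holds. This proves (a), and (b) follows by adding one edge at a time.

If $A_1,\dots,A_t$ were the consecutive tight sets on a cycle in (c), then $A_1\cup\dots\cup A_{t-1}$ would be tight and would share at least three vertices with $A_t$, contrary to (a). Applying (c) to the single edges of $A$ gives $x(A)\le j-1$. Finally, $A$ spans $\binom{sj+2}2$ pairs and covers $j\binom r2-x(A)$ of them.
\end{proof}

Define the \emph{shortfall} of a vertex by $\sigma(v):=(s-L(v))^+$, and let $\sigma(Z):=\sum_{v\in Z}\sigma(v)$.

\begin{lemma}\label{lm:short}
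Let $A$ be tight with $|A|\ge2$. Then $\sigma(V(A))\le s$, or all edges of $A$ contain a common pair and $\sigma$ vanishes on the rest of $V(A)$. In particular, $\sigma(V(A))\le2s$.
\end{lemma}

\begin{proof}
We may assume that $A$ is closed and has two vertices $u,v$ of positive shortfall. Let $A_0$ be the set of edges of $A$ containing $uv$, and let $t:=|A\setminus A_0|$. If $t=0$, then every other vertex of $A$ lies in at least $s$ uncovered pairs, and we are done. So let $t\ge1$.

The set $Z:=V(A)\setminus(V(A_0)\cup\{u,v\})$ has $st$ vertices. Let $t_u$ edges of $A\setminus A_0$ contain $u$, and define $t_v$ likewise. Put $\iota:=1$ if $A_0=\varnothing$, and $\iota:=0$ otherwise. As $A$ is closed,
\[
s-\sigma(u)=L(u)\ge st-(s+1)t_u+\iota,
\]
and similarly for $v$. Thus $t_u,t_v\ge1$, and $t\ge t_u+t_v\ge2$. Adding the two inequalities gives
\[
2\le\sigma(u)+\sigma(v)\le2s-(s-1)t-2\iota\le2.
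\]
So equality holds throughout: $A_0\ne\varnothing$, $t=2$, and each edge of $A\setminus A_0$ consists of $u$ or $v$ and $s+1$ vertices of $Z$. Therefore no pair between $Z$ and $V(A_0)\setminus\{u,v\}$ is covered. Both sets have at least $s$ vertices, so $\sigma$ vanishes on them and $\sigma(V(A))=2\le s$.
\end{proof}

\subsubsection{Clusters of the first kind}

We start with $H:=G$ and remove clusters from $H$ one at a time. While building a cluster we set aside a few of its neighbours, which keeps its size away from $k$. Spare edges play a related role in~\cite{PS} and in~\cite[Section~4]{CWZ}.

Call an integer $\ell\ge3$ \emph{available} if there are tight sets $B\subseteq A\subseteq H$ such that $|B|=\ell$ and $A$ has at least $\ell-1$ neighbours in $H$. As long as some integer is available, let $\ell$ be the largest one. Then
\begin{equation}\label{eq:few}
\text{every tight $\ell$-edge subset of $H$ has at most $\ell$ neighbours in $H$,}
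\end{equation}
since otherwise adding one neighbour would show that $\ell+1$ is available.

Choose $B$ and $A$ as above, with $A=B$ if $B$ itself has at least $\ell-1$ neighbours in $H$. Let $R\subseteq H$ be a set of $\ell-1$ neighbours of $A$. Whether or not $A=B$, it follows from~\eqref{eq:few} that
\begin{equation}\label{eq:B}
\text{$B$ has at most $\ell-2$ neighbours in $H\setminus R$.}
\end{equation}
Let $F$ be a maximal tight set with $A\subseteq F\subseteq H\setminus R$. We call $F$ a \emph{cluster of the first kind} and replace $H$ by $H\setminus F$. The value of $\ell$ never increases during this process.

\begin{lemma}\label{lm:sep}
In the step above, let $B'\subseteq H\setminus F$ be tight with $|B'|\le\ell$. Every pair spanned by both $B'$ and $F$ is covered by an edge of $B'\cap R$. In particular, $R$ is the set of all neighbours of $F$ in $H$.
\end{lemma}

\begin{proof}
Since $F\cup R$ is tight, $|F|\le k-\ell$. Suppose that $B'$ and $F$ both span $p$. By Lemma~\ref{lm:basic}(a), $F\cup B'$ is tight and $V(F)\cap V(B')=p$. By the maximality of $F$, the set $B'$ contains an edge of $R$. This edge has two vertices in $V(F)$, so it contains $p$.
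\end{proof}

\subsubsection{Clusters of the second kind}

Let $H^*$ be what remains of $H$ at the end. As $3$ is no longer available,
\begin{equation}\label{eq:star}
\text{a tight subset of $H^*$ containing a tight $3$-edge set has at most one neighbour in $H^*$.}
\end{equation}

Join two edges of $H^*$ if they share two vertices, and call the components with at least two edges \emph{trees}. Order the edges of a tree so that each edge after the first is joined to an earlier one, its \emph{parent}. By Lemma~\ref{lm:basic}(b), all connected subsets of the tree are tight, and each edge meets the union of the earlier ones exactly in the pair that it shares with its parent.

An edge and its parent form a \emph{chosen diamond}. The number of chosen diamonds in a tree equals its excess. Each cross pair of a chosen diamond joins an old vertex to a vertex introduced by its later edge, and no subsequent edge of the tree covers it. So the cross pairs of the chosen diamonds of a tree are distinct, and the tree covers none of them.

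The \emph{link graph} is the bipartite graph that joins each tree to all pairs spanned by its chosen diamonds. The next lemma is a version of the forest argument of Chao, Huang and Liu~\cite{CHL}, which is presented for triples in~\cite[Lemma~4.2]{CWZ}. It is the only place where we use that $k$ is even.

\begin{lemma}\label{lm:forest}
The link graph is a forest.
\end{lemma}

\begin{proof}
Suppose that $T_1,p_1,\dots,T_t,p_t$ is a cycle, with indices taken modulo $t$. In each $T_i$ choose a \emph{segment}: a sequence of at least two distinct edges in which consecutive edges form chosen diamonds, the first diamond spans $p_{i-1}$ and the last spans $p_i$. The segments are tight, so by Lemma~\ref{lm:basic}(c) their total length $N$ exceeds $k$.

Concatenate the segments cyclically. Some interval of $k$ consecutive edges neither starts with the last edge of a segment nor ends with the first edge of a segment. Indeed, at most $2t$ of the $N$ intervals are excluded, and if $N=2t$ we can take $k/2$ whole segments. This interval splits into edge-disjoint tight sets, each spanning a common pair with the previous one. Hence it has $\delta\le2$, a contradiction.
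\end{proof}

A \emph{cluster of the second kind} is the union of the trees in a component of the link graph. Starting from any one of them, its chosen diamonds can be listed so that each spans a common pair with an earlier one. We call such a list \emph{connected}.

\subsection{Assigning uncovered pairs}\label{se:assign}

For each cluster $F$ we define a set $U_F$ of pairs and a number $x_F$.

If $F$ is of the first kind, let $H$ and $\ell$ be as in the step that produced it. Put $x_F:=x(H)-x(H\setminus F)$. Let $U_F$ consist of the pairs that are not covered by $H$ and are spanned by a tight subset of $F$ with at most $\ell$ edges.

If $F$ is of the second kind, let $x_F$ be the number of its chosen diamonds. Let $U_F$ consist of their cross pairs that are not covered by $H^*$.

We have $\sum_Fx_F=x(G)$. By Lemma~\ref{lm:sep}, no pair of $U_F$ is spanned by an earlier cluster of the first kind. Distinct clusters of the second kind use distinct components of the link graph. So the sets $U_F$ are disjoint, and their members are not covered by $G$.

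\begin{lemma}\label{lm:weight}
For each cluster $F$ there is a set $W_F\subseteq V(F)$ such that
\begin{equation}\label{eq:weight}
|U_F|-sx_F\ge\frac{s-1}2\,\sigma(W_F),
\end{equation}
and $W_F$ contains all pairs of $U_F$ and all pairs $p$ covered by $F$ with $d_G(p)\ge2$, except possibly pairs that are also covered by an earlier cluster of the first kind.
\end{lemma}

We take $W_F:=V(F)$ in all but the very last case of the proof.

\subsubsection{Proof of Lemma~\ref{lm:weight} for clusters of the first kind}

Among the families of edge-disjoint tight subsets of $F$ with between $2$ and $\ell$ edges that have $B$ as a member, choose one using as many edges as possible. Call its members \emph{pieces}. The unused edges of $F$ contain no diamond, and none of them is a neighbour of a piece with fewer than $\ell$ edges. Now make each unused edge of $F$ that is a neighbour of one of these pieces into a one-edge piece. Then every pair covered twice by $F$ is spanned by a piece, and every edge of $F$ containing a pair spanned by a piece belongs to a piece.

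Let $g(0):=1$ and $g(d):=-s(d-1)$ for $d\ge1$. Note that $g(d+d')\ge g(d)+g(d')-s$ for all $d,d'\ge0$. Let $\Psi$ be the sum of $g(d_F(p))$ over the pairs $p$ spanned by pieces. Thus $\Psi$ is the number of these pairs that $F$ does not cover, minus $s\,x(F)$. By Lemma~\ref{lm:sep}, $H\setminus F$ covers at most $\ell-1$ pairs inside $V(F)$. Each of them either removes one candidate from $U_F$ or adds one to $x_F-x(F)$, or has no effect. Hence
\[
|U_F|-sx_F\ge\Psi-s(\ell-1).
\]

By Lemma~\ref{lm:basic}(d), for a piece $P$ with $j$ edges the sum of $g(d_P(p))$ over the pairs it spans is at least $\binom j2s^2-s(j-1)$. If $\nu(p)$ pieces span $p$, then Lemma~\ref{lm:basic}(c) shows that $\sum_p(\nu(p)-1)^+$ is less than the number of pieces. Therefore
\[
|U_F|-sx_F\ge s-s(\ell-1)+\sum_{P}\left(\binom{|P|}2s^2-s|P|\right).
\]
A one-edge piece contributes $-s$ to the sum, and every other piece contributes at least $0$. Charge each one-edge piece to an $\ell$-edge piece of which it is a neighbour. By~\eqref{eq:few}, an $\ell$-edge piece still contributes at least $\binom\ell2s^2-2s\ell\ge0$. By~\eqref{eq:B}, the piece $B$ contributes at least $\binom\ell2s^2-s(2\ell-2)$. Thus
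\[
|U_F|-sx_F\ge s+s(\ell-1)\left(\frac{\ell s}2-3\right)\ge s+3s(s-2)\ge s(s-1).
\]
Since $\sigma(V(F))\le2s$ by Lemma~\ref{lm:short}, this gives~\eqref{eq:weight}.\qed

\subsubsection{Proof of Lemma~\ref{lm:weight} for clusters of the second kind}

Let $F$ consist of $t$ trees, and put $x:=x_F\ge t$ and $c:=\binom s2\ge1$. Let $u$ be the number of cross pairs of its chosen diamonds that are covered by $H^*$ but not by $F$.

A pair of degree $\nu(p)$ in the component of $F$ in the link graph is a cross pair of at most $\nu(p)$ chosen diamonds, and of at most $\nu(p)-1$ if $F$ covers it. By Lemma~\ref{lm:forest}, the numbers $\nu(p)-1$ sum to $t-1$. Hence $s^2x\le t-1+|U_F|+u$, that is,
\begin{equation}\label{eq:second}
|U_F|-sx\ge2cx-(t-1)-u.
\end{equation}

We claim that $u\le2$, and that $u\le1$ if $x>t$. Suppose that $e\in H^*\setminus F$ covers a cross pair of a chosen diamond $D$. Add the chosen diamonds one by one along a connected list starting with $D$. If the current union is tight, then it stays tight when $e$ is added, so it has at most $k-2$ edges. Then the next union is tight by Lemma~\ref{lm:basic}(a). Thus $F$ is tight, and it has at least $u$ neighbours in $H^*$. Applying~\eqref{eq:star} to $F\cup\{e\}\supseteq D\cup\{e\}$ gives $u\le2$. If $x>t$, then some tree has at least three edges, and~\eqref{eq:star} applies to $F$ itself.

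Next we bound the shortfall. In a connected list, each diamond after the first forms a tight set with an earlier diamond. By Lemma~\ref{lm:short}, its new vertices have total shortfall at most $s$. So $\sigma(V(F))\le s(x+1)$. If $x=t\ge2$, then the first two diamonds lie in different trees, so their edges contain no common pair and $\sigma(V(F))\le s(x-1)$.

The right-hand side of~\eqref{eq:weight} equals $c\,\sigma(W_F)/s$. We compare it with~\eqref{eq:second}.

\medskip\noindent\textbf{Case 1.} $x>t$. Then $|U_F|-sx\ge2cx-(x-1)\ge c(x+1)$, which suffices.

\smallskip\noindent\textbf{Case 2.} $x=t\ge2$. Then $|U_F|-sx\ge2cx-(x+1)\ge c(x-1)$, which suffices.

\smallskip\noindent\textbf{Case 3.} $x=1$ and $u\le c$. If $u=0$, then $|U_F|-s\ge2c$, which suffices. Otherwise let $e$ cover a cross pair. It does not contain the spine, so Lemma~\ref{lm:short} applied to $F\cup\{e\}$ gives $\sigma(V(F))\le s$. Also, $|U_F|-s\ge2c-u\ge c$.

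\smallskip\noindent\textbf{Case 4.} $x=1$ and $u>c$. Then $s=u=2$ and $|U_F|-sx\ge0$. Let $e,f\in H^*$ cover the two cross pairs in question, and put $W_F:=V(F)\setminus(e\cap f)$. By~\eqref{eq:star}, $f$ is the only neighbour of $F\cup\{e\}$ in $H^*$. In particular, the spine is the only pair covered by $F$ that is covered twice by $H^*$. A vertex of $e\cap f$ is not in the spine, and both cross pairs at it are covered. So $W_F$ contains the required pairs.

The edge $f$ meets $V(F)\cup e$ only in a cross pair. Hence $H^*$ covers no pair between $V(F)\setminus e$ and $e\setminus V(F)$. By Lemma~\ref{lm:sep} applied to $F\cup\{e\}$, neither does $G$. So $\sigma$ vanishes on $V(F)\setminus e$ and, by symmetry, on $V(F)\setminus f$. Thus $\sigma(W_F)=0$.\qed

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $W:=\bigcup_FW_F$. Every pair covered twice by $G$ is covered by a cluster, and so lies in $W$. Summing~\eqref{eq:weight} over all clusters gives
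\[
\sum_{v\in W}L(v)\ge2\sum_F|U_F|\ge2s\,x(G)+(s-1)\sigma(W).
\]
Substitute the resulting bound on $x(G)$ into the identity $\Lambda(G)=\sum_vL(v)-2x(G)$, and use that $L(v)+\sigma(v)=\max\{L(v),s\}$.
\end{proof}

If $v\notin W$, then no pair at $v$ is covered twice, so $L(v)\equiv a\pmod{r-1}$ and $L(v)\ge a$. Hence every sparse $n$-vertex $r$-graph satisfies
\begin{equation}\label{eq:linear}
\Lambda(G)\ge\min\{a,s-1\}\,n\ge0.
\end{equation}

The reduction to sparse $r$-graphs in~\cite{DPlimit,Sh} is stated for the limit. We need a more precise form.

\begin{lemma}\label{lm:dense}
If a $k$-free $n$-vertex $r$-graph $G$, possibly with repeated edges, is not sparse, then $\Lambda(G)\ge sn-O(1)$.
\end{lemma}

\begin{proof}
Take a maximal $A\subseteq G$ with $1\le|A|<k$ and $\delta(A)\le1$. By maximality and $k$-freeness, every other edge has at most one vertex in $V(A)$. Consider the $(s+1)$-sets $e\setminus V(A)$ for the other edges $e$ that meet $V(A)$, and join two of them if they intersect. A connected family of $j$ such sets has at most $sj+1$ vertices. Call a component with $j$ sets \emph{cyclic} if it has at most $sj$ vertices.

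The cyclic components contain fewer than $k-|A|$ sets in total. Otherwise we could extend $A$ to exactly $k$ edges with $\delta\le2$, using whole cyclic components and a connected part of one more. The other components contain at most $n/s$ sets. So at most $k+n/s$ edges meet $V(A)$.

Let $G'$ be obtained by deleting $r$ vertices of $V(A)$. With $C:=r(r+1)+r(r-1)k$, we have
\[
\Lambda(G)-\Lambda(G')\ge2rn-\frac{r(r-1)}s\,n-C\ge sn-C.
\]
Repeat until the remaining $r$-graph is sparse. Its deficit is then non-negative by~\eqref{eq:linear}. A step at order $n'$ contributes at least $sn'-C$, which is negative for at most $C$ steps. So $\Lambda(G)\ge sn-C-C^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that $G$ is $k$-free and $|G|>M(n,r)$, so that $\Lambda:=\Lambda(G)\le\Lambda^*-r(r-1)$. As $\Lambda^*\le(s-1)n+O(1)$, Lemma~\ref{lm:dense} shows that $G$ is sparse. Comparing~\eqref{eq:target} with~\eqref{eq:linear} leaves only two possibilities:
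\begin{enumerate}[(A)]
\item $a=0$ and $0<\Lambda\le(s+1)^2$;
\item $a=s$, $\eps=1$ and $\Lambda=(s-1)n+(s+1)\rho$. Here $s\ge3$ and $\rho\in\{0,1\}$.
\end{enumerate}

We first show that no tight set has three or more edges. Otherwise there is a closed tight set $A$ with $j\ge3$ edges. It spans at least $\binom j2s^2-(j-1)\ge3s^2-2$ uncovered pairs. In case (A), \eqref{eq:key} gives $\Lambda\ge\frac12\sum_vL(v)\ge3s^2-2>(s+1)^2$. In case (B), we have $L(v)\ge s$ outside $W$, so~\eqref{eq:key} gives
\begin{align*}
\Lambda-(s-1)n&\ge\frac{s-1}s\sum_{v\in V(A)}(L(v)-s)\ge\frac23\big(j(j-2)s^2-2(j-1)-2s\big)\\
&\ge\frac23(3s^2-2s-4)>s+1.
\end{align*}
Both are contradictions.

By Lemma~\ref{lm:basic}, it follows that diamonds have no neighbours and that two diamonds share at most one vertex. Let $G$ have $x$ diamonds, of which $c(v)$ contain the vertex $v$. Let $K$ be the graph of the uncovered pairs that are not spanned by a diamond. Counting pairs, in total and at $v$, we get
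\[
\Lambda=2|K|+2(s^2-1)x\qquad\text{and}\qquad d_K(v)\equiv a+c(v)\pmod{s+1}.
\]

\noindent\textbf{Case (A).} If $x=0$, then $K$ is non-empty and its degrees are multiples of $s+1$, so $\Lambda\ge(s+1)(s+2)$. If $x=1$, then an edge of $K$ leaves the diamond at each of its $2s+2$ vertices, so $\Lambda\ge2(s+1)^2$. If $x\ge2$, then $\Lambda\ge4(s^2-1)$. Each bound exceeds $(s+1)^2$, a contradiction.

\smallskip\noindent\textbf{Case (B).} Put $y(v):=d_K(v)+(s-1)(c(v)-1)$. These numbers are non-negative, and their sum is $(s+1)\rho\le s+1$. So $(c(v),d_K(v))$ is one of $(1,0)$, $(0,s)$, $(2,1)$ and $(1,s+1)$, with $y(v)$ equal to $0$, $1$, $s$ and $s+1$ respectively. In particular, $y$ is positive on all non-isolated vertices of $K$.

The fourth type cannot occur, since such a vertex has a neighbour in $K$. The neighbour of a vertex of the third type would have the second type, and hence further neighbours, which again makes the sum too large. Thus exactly $(s+1)\rho$ vertices lie in no diamond, and all others lie in exactly one. This gives $m=\rho+2x$, contrary to~\eqref{eq:eps}.
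\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GR}]
Write $p=2k+2$, so that $k\ge4$ is even and $q_{\rm quad}=\binom p2-k+1$.

Take the extremal $4$-graph from Section~\ref{se:lower}. Split each of its edges into two disjoint pairs, neither of which is a spine. No pair is used twice. Give the two pairs of each edge a colour of their own, and give every other pair a new colour. A set of $p$ vertices contains at most $k-1$ edges of the $4$-graph, so it spans at least $q_{\rm quad}$ colours. The number of colours used is $\binom n2-M(n,4)$.

Conversely, take a colouring with $N$ colours in which every $p$ vertices span at least $q_{\rm quad}$ colours. For each colour class $\{e_1,\dots,e_t\}$ and each $i<t$, choose a $4$-set containing $e_i\cup e_{i+1}$. This gives a $4$-graph with $\binom n2-N$ edges, possibly repeated. A set of $p$ vertices containing $k$ of them would span at most $\binom p2-k$ colours. So the $4$-graph is $k$-free, and $\binom n2-N\le M(n,4)$ by Theorem~\ref{thm:main}.
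\end{proof}

\begin{thebibliography}{99}
\bibitem{CHL} Chao, Huang and Liu, reference~[3] of~\cite{CWZ}; quoted here from the account given in that paper.
\end{thebibliography}

\end{document}
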